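\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Ui}{U^{\imath}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Max}{\operatorname{Max}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Lie}{\operatorname{Lie}}

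\begin{document}

\title[Quantum symmetric pairs at roots of unity]
{The Kac--Weisfeiler Property for Quantum Symmetric Pairs at Roots of Unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Ui_v$ be the coideal subalgebra quantizing a symmetric pair
$(\g,\kk)$, at a root of unity of odd order $\ell$. Song and Zhang
attached a twisted conjugacy class $C$ to each simple $\Ui_v$-module,
and conjectured that $\ell^{(\dim C-\dim\g+\dim\kk)/2}$ divides its
dimension. We prove this for every symmetric pair whenever $\ell$ has
no bad prime factor. This is the whole conjecture in the classical
types and in type $G_2$. For the remaining $\ell$ we prove it up to a
small factor independent of $\ell$. The proof adapts the deformation
method of Premet--Skryabin and Zhao, and gives a divisibility theorem
for any algebra with a quantum toric degeneration, along leaves whose
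symplectic form is logarithmic.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Weisfeiler and Kac \cite{WK} conjectured, and Premet \cite{Pr} proved
under mild hypotheses in good characteristic $p$, that a module over a
reductive Lie algebra has dimension divisible by $p^{d/2}$ if its
$p$-character lies on a coadjoint orbit of dimension $d$. De Concini,
Kac and Procesi \cite[Conjecture~6.8]{DKP} proposed the analogous
statement for a quantum group at a root of unity of odd order $\ell$,
with conjugacy classes in place of orbits. After work on special
classes (see \cite{CCC} and its references), their conjecture was
treated by Kremnizer \cite{Kr} through localization, and proved by
Sevostyanov \cite{Se} through $q$-W-algebras under some conditions on
$\ell$.

Quantum groups are the diagonal case of Letzter's quantum symmetric
pairs \cite{Le,Ko}. Let $\theta$ be an involution of a simply connected
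semisimple group $G$, with fixed subalgebra $\kk\subseteq\g$. Song and
Zhang \cite{SZ} recently developed the theory of the corresponding
coideal subalgebra $\Ui_v$ at a root of unity $v$. They showed that each
simple module lies over a $\theta$-twisted conjugacy class
$C\subseteq G$, and conjectured that its dimension is divisible by
\[
\ell^{d/2},\qquad\text{where } d=\dim C-\dim\g+\dim\kk .
\]
They proved this for the classes of maximal dimension
\cite[Theorem~4]{SZ}. We know of no other general result on the
conjecture outside the quantum group case. One difficulty is that
$\Ui_v$ is in general not a Hopf algebra and has no triangular
decomposition.

\subsection{}
The goal of this paper is to prove the Song--Zhang conjecture for all
symmetric pairs and all twisted classes, under the assumption that no
bad prime of $\g$ divides $\ell$ (Theorem~\ref{thm:main}). This is the
analogue of the good characteristic assumption in Premet's theorem. In
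types $A$, $B$, $C$, $D$ and $G_2$ it holds for every $\ell$ allowed in
\cite{SZ}, so the conjecture is settled completely there. An example is
the nonstandard deformation $U'_v(\mathfrak{so}_n)$, for all $n$ and all
odd $\ell$.

If $\ell$ has a bad prime factor, our result is slightly weaker than the
conjecture. For an irreducible pair we show that $\ell^{d/2}$ divides
$3\dim V$ in types $F_4$, $E_6$, $E_7$, and divides $45\dim V$ in type
$E_8$. We do not claim that these factors can be removed.

\subsection{}
Our starting point is the method of Premet and Skryabin \cite{PS}, in
the form in which Zhao \cite{Z} applied it to Lie superalgebras. One puts
the reduced enveloping algebras in a family with simpler algebras at
infinity, and observes that failure of divisibility is a closed
condition. The problem then passes from an orbit to its associated cone.
For a nilpotent $p$-character the orbit is stable under scaling, so it
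lies in its own cone and nothing is lost in the limit
\cite[Theorem~3.2]{Z}.

We use a family which joins $\Ui_v$ to a $q$-commutative algebra. The
orbit is replaced by a symplectic leaf $L$ of the Frobenius center.
Leaves are not stable under scaling, and the rank of a Poisson bracket
can drop in a limit. Our main observation
(Proposition~\ref{prop:cone}) is that the rank does not drop along the
cone of $L$ provided that
\begin{itemize}
\item[($\star$)] after a finite extension of the function field of $L$,
the symplectic form is a linear combination, with constant coefficients,
of forms $\frac{df}{f}\wedge\frac{dg}{g}$.
\end{itemize}
This gives a general divisibility theorem (Theorem~\ref{thm:general})
which involves no Hopf algebra and no group action.

\subsection{}
Two computations are needed to apply the theorem to $\Ui_v$. First, we
deduce ($\star$) from Steinberg's presentation of $G$. The description of
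the leaves that we use is due to Lu--Yakimov \cite{LY} and Song--Zhang,
and the formula for the symplectic form is of the kind found by Alekseev
and Malkin \cite{AM}. The idea that such forms come from $K_2$ appears
in \cite{BD,FG}, and Mellit \cite{Me} used a similar cocycle calculus on
character varieties.

Second, we bound the elementary divisors of the commutation matrices
which occur in the limit. This is where bad primes enter. The
calculation is modelled on the one of De Concini, Kac and Procesi for
reduced words (see \cite{DP}), and on its version for subwords in
\cite{BCL}.

\subsection{}
Section~\ref{sec:family} recalls what we need about quantum symmetric
pairs and constructs the family of algebras. Associated cones and the
general theorem are the subject of Section~\ref{sec:cones}. In
Section~\ref{sec:proof} we carry out the two computations and prove the
main theorem.

\section{Quantum symmetric pairs and families of algebras}
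\label{sec:family}

\subsection{}
The ground field is $\C$. Modules over $\C$-algebras whose dimension we
discuss are finite dimensional. If an algebra $A$ is a finite module
over a finitely generated central subalgebra $Z$, its \emph{fiber} at
$x\in\Max Z$ is $A_x=A/\mathfrak m_xA$.

Let $G$ be a simply connected semisimple group with Lie algebra $\g$,
opposite Borel subgroups $B^\pm$ and maximal torus $T=B^+\cap B^-$. Let
$\alpha_i$ $(i\in I)$ be the simple roots, $W$ the Weyl group, and
$Q\subseteq P$ the root and weight lattices. Fix a $W$-invariant inner
product with $(\alpha_i,\alpha_i)=2\epsilon_i$, where the $\epsilon_i$
are coprime positive integers. The corresponding invariant form on $\g$
is also written $(\,,)$.

As in \cite{SZ}, $\ell>1$ is odd and prime to all $\epsilon_i$, and
$v^{1/2}$ is a primitive $\ell$th root of unity with square $v$.

\subsection{}
We follow the conventions of \cite[Section~2]{SZ}. Fix a Satake diagram
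$(I=I_\circ\cup I_\bullet,\tau)$, where $\tau$ preserves the inner
product. Let $w_\bullet$ be the longest element of the Weyl group of
$I_\bullet$. The associated involution $\theta$ of $G$ preserves $T$ and
the form on $\g$. It acts on $P$ as $-w_\bullet\tau$, and it is the
identity on the root subgroups of the roots spanned by $I_\bullet$. Put
$\kk=\g^\theta$.

Let $U$ be the simply connected quantum group over $\C(q^{1/2})$, with
generators $E_i,F_i,K_\mu$ $(\mu\in P)$. Here $E_i$ and $F_i$ are the
usual Chevalley generators multiplied by
$q^{\epsilon_i}-q^{-\epsilon_i}$, up to signs and powers of $q^{1/2}$.
The subalgebra $\Ui$ is generated by the $K_\mu$ with $\mu\in P^\theta$,
the $E_j$ and $B_j=F_j$ with $j\in I_\bullet$, and
\[
B_i=F_i+\varsigma_i\,T_{w_\bullet}(E_{\tau i})K_{-\alpha_i}
\qquad(i\in I_\circ),
\]
where $T_{w_\bullet}$ is Lusztig's automorphism and the parameters
$\varsigma_i\in\pm q^{\Z/2}$ are those of \cite{SZ}.

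Choose a reduced expression of the longest element of $W$ which begins
with one of $w_\bullet$. It orders the positive roots as
$\beta_1,\dots,\beta_N$, and the first $N_\bullet$ of them are those
spanned by $I_\bullet$. It also defines root vectors
$F_{\beta_k},E_{\beta_k}$. Put
\[
\widehat\Gamma=P\oplus\bigoplus_{k\le N}\N f_k\oplus\bigoplus_{k\le N}\N e_k,
\qquad
\Gamma=P^\theta\oplus\bigoplus_{k\le N}\N f_k\oplus
\bigoplus_{k\le N_\bullet}\N e_k .
\]
For $a=\mu+\sum r_kf_k+\sum s_ke_k\in\widehat\Gamma$ we have the PBW
monomial
\[
M_a=K_\mu F_{\beta_N}^{r_N}\cdots F_{\beta_1}^{r_1}
E_{\beta_N}^{s_N}\cdots E_{\beta_1}^{s_1}.
\]

Let $\A\subset\C(q^{1/2})$ be the ring of functions regular at both
$q^{1/2}=1$ and $q^{1/2}=v^{1/2}$. The $M_a$ form a basis of an
$\A$-subalgebra $U_\A$, which is independent of the reduced expression
\cite{DP}. Put $\Ui_\A=\Ui\cap U_\A$. Specializing at the two points
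gives algebras $\Ui_1\subseteq U_1$ and $\Ui_v\subseteq U_v$. They are the
algebras of \cite{SZ}, since $\A$ is a localization of the base ring used
there.

\subsection{}\label{subsec:SZ}
Let $D=G\times G$, and equip $\dd=\Lie D$ with the form
\[
\langle(a_1,a_2),(b_1,b_2)\rangle=(a_1,b_1)-(a_2,b_2).
\]
Let $G^*\subseteq B^+\times B^-$ consist of the pairs whose components in
$T$ are inverse to each other, and put
\[
D_\Delta=\{(g,g)\mid g\in G\},\qquad
D_\theta=\{(g,\theta(g))\mid g\in G\}.
\]
The Lie algebras $\g^*$, $\dd_\Delta$, $\dd_\theta$ of these three groups
are Lagrangian, and $\dd=\g^*\oplus\dd_\Delta$. This Manin triple defines
the standard Poisson structure on $G^*$. Let $K^\perp$ be the identity
component of $G^*\cap D_\theta$, and put $\X=K^\perp\backslash G^*$. Define
\[
\varphi:\X\longrightarrow G,\qquad
K^\perp(g_1,g_2)\longmapsto\theta(g_1)^{-1}g_2 .
\]
The \emph{twisted class} of $g\in G$ is $\{hg\theta(h)^{-1}\mid h\in G\}$.

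We shall use the following results. Part (i) is
\cite[Theorem~12.1]{DP} together with \cite[Theorem~1]{So}. For the map
in (ii) see \cite[Section~2.4]{SZ}. The remaining assertions are
\cite[Theorems~1--3]{SZ}, the last of which rests on the theory of Poisson
orders \cite{BG}.

\begin{proposition}\label{prop:known}
\begin{itemize}
\item[(i)] The algebra $U_1$ is commutative. With the bracket induced by
$[\,,]/(q-1)$, it is isomorphic to the Poisson algebra $\C[G^*]$, and
$\Ui_1$ corresponds to $\C[\X]$.
\item[(ii)] There is an algebra embedding $\Fr$ of $U_1$ in the center of
$U_v$ with $\Fr(M_a)=\pm M_{\ell a}$. The algebra $Z^\imath=\Fr(\Ui_1)$ lies
in $\Ui_v$, and $\Ui_v$ is free over it of rank $\ell^{\dim\kk}$.
\item[(iii)] Identify $\Max Z^\imath$ with $\X$. If $\varphi(x)$ and
$\varphi(x')$ lie in the same twisted class, then the fibers
$\Ui_{v,x}$ and $\Ui_{v,x'}$ are isomorphic.
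\end{itemize}
\end{proposition}

We give $Z^\imath$ the Poisson bracket of $\C[\X]$. For $x\in\X$, let $C$
be the twisted class of $\varphi(x)$ and put
\[
d(x)=\dim C-\dim\g+\dim\kk .
\]
Every simple $\Ui_v$-module is a module over some fiber, so
\cite[Conjecture~5]{SZ} can be stated as follows.

\medskip
\noindent{\bf Song--Zhang Conjecture.} {\em For each $x\in\X$, the number
$\ell^{d(x)/2}$ divides the dimension of every $\Ui_{v,x}$-module.}

\subsection{}\label{subsec:table}
An \emph{irreducible factor} of the pair is a $\tau$-orbit of connected
components of the Dynkin diagram. It consists of one component or of two
isomorphic ones. Let $c$ be the product, over the irreducible factors, of
the numbers in the following table.

\medskip
\begin{center}
\begin{tabular}{|c|c|}
\hline
Type of a component & Contribution to $c$\\ \hline
$A_n,\ B_n,\ C_n,\ D_n,\ G_2$ & $1$\\ \hline
$F_4,\ E_6,\ E_7$ & $3$\\ \hline
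$E_8$ & $45$\\ \hline
\end{tabular}
\end{center}
\medskip

We call $\ell$ \emph{good} if no bad prime of $\g$ divides it. Since $\ell$
is odd and prime to the $\epsilon_i$, this is equivalent to
$\gcd(\ell,c)=1$.

\subsection{}\label{subsec:toric}
In this subsection and the next, and in Section~\ref{sec:cones}, we work
in a general setting. There $v$ may be a primitive root of unity of any
order $\ell$, and $\Gamma$ is any finitely generated submonoid of a lattice.
The lattice carries an integral alternating form $H$, and
$\deg:\Gamma\to\N$ is an additive function.

Let $A=\bigcup_{i\ge0}A_{\le i}$ be a filtered algebra. Let $Z$ be a central
subalgebra, with the induced filtration and with a Poisson bracket. We say
that $(A,Z)$ has a \emph{toric degeneration} if the following hold.
\begin{itemize}
\item[(T1)] $\gr A$ has a basis $m_a$ $(a\in\Gamma)$, with $m_a$ homogeneous
of degree $\deg a$, such that $m_am_b\in\C^\times m_{a+b}$ and
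$m_am_b=v^{H(a,b)}m_bm_a$.
\item[(T2)] $\gr Z$ is spanned by the $m_{\ell a}$ with $a\in\Gamma$.
\item[(T3)] $\{Z_{\le i},Z_{\le j}\}\subseteq Z_{\le i+j}$, and the induced
bracket on $\gr Z$ is given by
$\{m_{\ell a},m_{\ell b}\}=H(a,b)\,m_{\ell a}m_{\ell b}$.
\end{itemize}

Then $\gr Z$ is a finitely generated domain and $\gr A$ is a finite module
over it. Lifting generators and using induction on the degree, we see that
the same is true of $Z\subseteq A$ and of the Rees algebras
\[
\widetilde Z=\bigoplus_iZ_{\le i}\,t^i\ \subseteq\
\widetilde A=\bigoplus_iA_{\le i}\,t^i .
\]
Put $X=\Max Z$, $X_0=\Max\gr Z$ and $\widetilde X=\Max\widetilde Z$. The
locus $t\ne0$ in $\widetilde X$ is $X\times\C^\times$, and the locus $t=0$ is
$X_0$. The fiber of $\widetilde A$ at $(x,t)$ is $A_x$, and its fiber at
$y\in X_0$ is $(\gr A)_y$. This is our family of algebras.

The next lemma is the counterpart of \cite[Lemma~2.3]{PS} and
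\cite[Lemma~2.2]{Z}, with modules in place of invariant ideals.

\begin{lemma}\label{lem:closed}
For each $n\ge1$, the set of $\zeta\in\widetilde X$ such that
$\widetilde A_\zeta$ has a module of dimension $n$ is closed.
\end{lemma}

\begin{proof}
Such a module exists if and only if $\widetilde A_\zeta^{\oplus n}$ has a
submodule of codimension $n$. Write
$\widetilde A^{\oplus n}=\widetilde Z^{\oplus k}/J$ as a
$\widetilde Z$-module. Choose finitely many generators of $\widetilde A$ over
$\widetilde Z$, and lift their actions to $k\times k$ matrices $S_j$ over
$\widetilde Z$. The submodules in question correspond to the subspaces of
$\C^k$ of codimension $n$ which contain the values at $\zeta$ of the elements
of $J$ and are stable under all $S_j(\zeta)$. These conditions define a
closed subset of the product of $\widetilde X$ with a Grassmannian. Its
projection to $\widetilde X$ is closed.
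\end{proof}

\subsection{}\label{subsec:special}
For $y\in X_0$, put $\Gamma_y=\{a\in\Gamma\mid m_{\ell a}(y)\neq0\}$, and let
$\Lambda_y$ be the group that it generates. A sum lies in $\Gamma_y$ if and
only if each summand does. So $\Gamma_y$ is generated by a subset of any
generating set of $\Gamma$, and only finitely many lattices $\Lambda_y$ occur.

In a suitable basis of $\Lambda_y$, the form $H$ is the direct sum of a zero
block and of blocks
$\left(\begin{smallmatrix}0&h_i\\-h_i&0\end{smallmatrix}\right)$ with $h_i>0$,
for $1\le i\le r(y)$. Put $\delta(y)=h_1\cdots h_{r(y)}$. Thus $H$ has rank
$2r(y)$ on $\Lambda_y$, and $\delta(y)^2$ is the order of the torsion subgroup
of the cokernel of $H:\Lambda_y\to\Lambda_y^*$.

\begin{lemma}\label{lem:torus}
If $V$ is a $(\gr A)_y$-module, then $\ell^{r(y)}$ divides $\delta(y)\dim V$.
\end{lemma}

\begin{proof}
For $a\in\Gamma_y$ the element $m_a^\ell$ acts on $V$ by a nonzero scalar, so
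$m_a$ acts invertibly. Products of these operators and their inverses give
invertible operators $X_i,Y_i$ $(1\le i\le r(y))$ such that
$X_iY_i=v^{h_i}Y_iX_i$ and all other pairs commute. Every simple module over
the quantum torus with these relations has dimension
$\prod_i\ell/\gcd(\ell,h_i)$. Hence this number divides $\dim V$.
\end{proof}

\subsection{}
We now return to quantum symmetric pairs. Grade $U$ by \emph{level}: for
$i\in I_\circ$ the elements $F_i$ and $E_i$ have levels $1$ and $-1$, and all
other generators have level $0$. Each $M_a$ is homogeneous, of nonnegative
level if $a\in\Gamma$. The \emph{top component} of a nonzero element is its
nonzero component of highest level.

The following lemma is known (see \cite[Section~2.2]{SZ} and the references
there). We include an argument for the exact form that we need.

\begin{lemma}\label{lem:basis}
For each $k\le N$ there is $B_{\beta_k}\in\Ui_\A$ with top component
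$F_{\beta_k}$. For $a\in\Gamma$, let $M^\imath_a$ be obtained from $M_a$ by
replacing each $F_{\beta_k}$ with $B_{\beta_k}$. Then the $M_a^\imath$ form an
$\A$-basis of $\Ui_\A$.
\end{lemma}

\begin{proof}
Let $U^-_\A$ be the $\A$-span of the ordered monomials in the $F_{\beta_k}$.
Let $\mathcal N\subseteq U_\A^-$ be spanned by the weight vectors which are top
components of elements of $\Ui_\A$. Every nonzero weight vector of $\mathcal N$
is then such a top component. The space $\mathcal N$ is a subalgebra containing
all $F_i$. It is closed under $[\,,]/(q-1)$, because $\Ui_\A$ is.

The $F_i$ generate $U_v^-$ as an algebra \cite[Section~1.7]{DK}. They generate
the positively graded algebra $U_1^-$ as a Poisson algebra, since its cotangent
Lie algebra at the origin is the nilradical of $\Lie B^-$. The ring $\A$ has
just two maximal ideals, so Nakayama's lemma on each weight space gives
$\mathcal N=U_\A^-$. This proves the first assertion.

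Choose monomials in the $F_i$ which form a basis of the subalgebra generated by
the $F_i$. By \cite[Proposition~6.2]{Ko}, the same monomials in the $B_i$ span
$\Ui$ over the subalgebra generated by the $E_j$ $(j\in I_\bullet)$ and the
$K_\mu$ $(\mu\in P^\theta)$. Hence the top component of any element of $\Ui$ is a
linear combination of the $M_a$ with $a\in\Gamma$. For an element of $\Ui_\A$ the
coefficients lie in $\A$. As $M_a^\imath$ has top component $M_a$, the second
assertion follows by induction on the level.
\end{proof}

Define an alternating form $H$ on the group generated by $\widehat\Gamma$ by
\begin{equation}\label{eq:H}
\begin{gathered}
H(\mu,\nu)=0,\qquad H(\mu,e_k)=(\mu,\beta_k),\qquad H(\mu,f_k)=-(\mu,\beta_k),\\
H(e_j,f_k)=0\ \text{ for all } j,k,\\
H(e_j,e_k)=H(f_j,f_k)=\pm(\beta_j,\beta_k)\ \text{ for } j<k.
\end{gathered}
\end{equation}
The sign is independent of $j$ and $k$. It is fixed by the convention for root
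vectors, and will play no role.

\begin{proposition}\label{prop:toric}
The pair $(\Ui_v,Z^\imath)$ has a toric degeneration with monoid $\Gamma$ and
form $H$.
\end{proposition}

\begin{proof}
By \cite[Proposition~1.7]{DK}, there is an additive degree on $\widehat\Gamma$,
zero on $P$ and with values in the lexicographically ordered monoid $\N^{2N+1}$,
with the following property. For any two root vectors $M_a$ and $M_b$, the element
$M_aM_b-q^{H(a,b)}M_bM_a$ is a combination of PBW monomials of degree smaller than
that of $a+b$. This amounts to finitely many strict inequalities. So the property
also holds for an additive function $\deg:\widehat\Gamma\to\N$ which is zero on $P$
and positive on the $e_k$ and $f_k$. By induction on the degree, we obtain for all
$a,b\in\widehat\Gamma$
\begin{equation}\label{eq:straight}
M_aM_b\in q^{s(a,b)}M_{a+b}+\sum_{\deg a'<\deg(a+b)}\A M_{a'},
\end{equation}
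where the integers $s(a,b)$ satisfy $s(a,b)-s(b,a)=H(a,b)$.

Since the level is a grading, \eqref{eq:straight} remains true if we add a positive
multiple of the level to $\deg$. The new function is still nonnegative on $\Gamma$.
Take the multiple so large that each $B_{\beta_k}-F_{\beta_k}$ involves only
monomials of degree less than $\deg f_k$. Then $M_a^\imath$ equals $M_a$ plus terms
of lower degree, for every $a\in\Gamma$.

Filter $U_v$ by $\deg$, and give $\Ui_v$ the induced filtration. Let $m_a$ be the
symbol of $M_a^\imath$. Then (T1) follows from Lemma~\ref{lem:basis} and
\eqref{eq:straight}. The elements $\Fr(M_a^\imath)$ form a basis of $Z^\imath$, and
each equals $\pm M_{\ell a}$ plus terms of lower degree. This gives (T2). Finally,
\eqref{eq:straight} shows that in $U_1$ the bracket $\{M_a,M_b\}$ equals
$H(a,b)M_aM_b$ plus terms of lower degree. As $\Fr$ multiplies degrees by $\ell$,
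we get (T3).
\end{proof}

A filtration of this kind is used in \cite{SZ} to find the maximal dimension of a
simple module.

\section{Associated cones of logarithmic leaves}\label{sec:cones}

\subsection{}
Let $(A,Z)$ have a toric degeneration, and keep the notation of
Sections~\ref{subsec:toric} and~\ref{subsec:special}. Let $L\subseteq X$ be an
irreducible locally closed subvariety of dimension $d$. Write $\widetilde L$ for the
closure of $L\times\C^\times$ in $\widetilde X$. The \emph{cone associated with} $L$ is
\[
\KK L=\widetilde L\cap X_0 .
\]
A point $x\in L$ defines a homomorphism $\widetilde Z\subseteq Z[t]\to\C[t]$, and so
a curve in $\widetilde L$ which meets $X_0$. Thus $\KK L$ is not empty. It is the zero
set of $t$ on an irreducible variety of dimension $d+1$, so all its components have
dimension $d$.

\subsection{}
We call $L$ a \emph{leaf} if its ideal in $Z$ is a Poisson ideal and the induced
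bracket on $\C(L)$ is nondegenerate. The latter means that the matrix $(\{z_i,z_j\})$
is invertible for a transcendence basis $z_1,\dots,z_d$ of $\C(L)$. In particular $d$
is even. If $(\omega_{ij})$ is the inverse matrix, then the symplectic form
\[
\omega_L=\sum_{i<j}\omega_{ij}\,dz_i\wedge dz_j
\]
does not depend on the transcendence basis.

Let $\F$ be an algebraic closure of $\C(L)$. Let $\Omega^2$ be the space of $2$-forms
of $\F$ over $\C$, viewed as alternating forms on $\operatorname{Der}_\C\F$. Let
$\Omega^2_{\log}$ be the $\C$-span of the forms $\frac{df}f\wedge\frac{dg}g$ with
$f,g\in\F^\times$. The leaf $L$ is \emph{logarithmic} if $\omega_L\in\Omega^2_{\log}$.
This is condition ($\star$).

\begin{proposition}\label{prop:cone}
Let $L$ be a logarithmic leaf of dimension $d$. Then every irreducible component $Y$
of $\KK L$ contains a point $y$ with $2r(y)\ge d$.
\end{proposition}

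\begin{proof}
We may assume $d>0$. The algebra $\C[Y]$ is spanned by the restrictions of the
$m_{\ell a}$. Choose $a_1,\dots,a_d\in\Gamma$ such that the $m_{\ell a_i}$ restrict to a
transcendence basis of $\C(Y)$. All $a_i$ lie in $\Gamma_y$ for general $y\in Y$. It is
therefore enough to show that
\begin{equation}\label{eq:det}
\det\bigl(H(a_i,a_j)\bigr)\ne0 .
\end{equation}

Put $n_i=\ell\deg a_i$. Choose $z_i\in Z_{\le n_i}$ with symbol $m_{\ell a_i}$, and put
$u_i=z_it^{n_i}\in\widetilde Z$. We regard these as functions on $L$ and $\widetilde L$.
Let $R\subset\C(L)(t)$ be the local ring of $\widetilde L$ along $Y$. The $u_i$ are units
of $R$, and (T3) gives
\begin{equation}\label{eq:S}
S_{ij}:=\frac{\{z_i,z_j\}}{z_iz_j}
=\frac{t^{n_i+n_j}\{z_i,z_j\}}{u_iu_j}\in H(a_i,a_j)+tR .
\end{equation}

The functions $u_1,\dots,u_d,t$ are algebraically independent. Indeed, a relation
among them, divided by the largest possible power of $t$, would restrict to a
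nontrivial relation among the $u_i$ on $Y$. Hence $z_1,\dots,z_d$ is a transcendence
basis of $\C(L)$. Moreover $R$ dominates the valuation ring $\C[u,t]_{(t)}$ of the field
$\C(u,t)=\C(u_1,\dots,u_d,t)$.

Let $\mathbb E$ be an algebraic closure of $\F(t)$. It is also an algebraic closure of
$\C(u,t)$. Choose a valuation ring $\mathcal V$ of $\mathbb E$ dominating $R$. It extends
the $t$-adic valuation of $\C(u,t)$. Let $\kappa$ be an algebraic closure of $\C(u)$.
The Puiseux field $\bigcup_n\kappa((t^{1/n}))$ is algebraically closed, and all
extensions of a valuation to an algebraic closure are conjugate. So we can embed
$\mathbb E$ in the Puiseux field, over $\C(u,t)$, in such a way that $\mathcal V$ consists
of the elements of $\mathbb E$ with no negative powers of $t$.

The derivation $\partial_i=u_i\,\partial/\partial u_i$ of $\C(u,t)$ extends uniquely to
$\mathbb E$. Its restriction to $\C(u)$ extends to $\kappa$, and then coefficientwise to
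the Puiseux field. By uniqueness, the two extensions agree on $\mathbb E$. A
coefficientwise derivation does not lower the order of a series. Therefore
\begin{equation}\label{eq:dlog}
\partial_if/f\in\mathcal V\qquad\text{for all }f\in\mathbb E^\times .
\end{equation}

Since $\partial_it=0$, the restriction of $\partial_i$ to $\F$ is
$z_i\,\partial/\partial z_i$. The inverse of the matrix $S$ thus has entries
\[
z_iz_j\,\omega_{ij}=\omega_L(\partial_i,\partial_j).
\]
As $L$ is logarithmic, these entries lie in $\mathcal V$ by \eqref{eq:dlog}. The entries
of $S$ lie in $\mathcal V$ by \eqref{eq:S}. So $\det S$ is a unit of $\mathcal V$. Its
residue is the determinant in \eqref{eq:det}, which is therefore nonzero.
\end{proof}

\subsection{}
Let $\delta(\Gamma,H)$ be the least common multiple of the finitely many numbers
$\delta(y)$, $y\in X_0$.

\begin{theorem}\label{thm:general}
Let $(A,Z)$ have a toric degeneration, and let $L\subseteq\Max Z$ be a logarithmic leaf
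of dimension $d$. Suppose that $A_x$ has a module of dimension $n$ for every $x\in L$.
Then $\ell^{d/2}$ divides $\delta(\Gamma,H)\,n$.
\end{theorem}

\begin{proof}
The closed set of Lemma~\ref{lem:closed} contains $L\times\C^\times$, so it contains
$\KK L$. By Proposition~\ref{prop:cone} there is $y\in\KK L$ with $r(y)\ge d/2$. Apply
Lemma~\ref{lem:torus} to an $n$-dimensional module over $(\gr A)_y$.
\end{proof}

\begin{remark}
Condition ($\star$) cannot be dropped. Take the commutative algebra $A=\C[a,b]$ with
$H=0$, and let $Z=\C[a^\ell,b^\ell]$ with $\{a^\ell,b^\ell\}=1$. The whole plane is a leaf,
and every fiber has a one-dimensional module.
\end{remark}

\section{Proof of the Kac--Weisfeiler property for quantum symmetric pairs}
\label{sec:proof}

\subsection{}
Let $\F$ be an algebraically closed field of finite transcendence degree over $\C$, and
put $\overline\Omega=\Omega^2/\Omega^2_{\log}$. For $a,b\in G(\F)$ define
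$\gamma(a,b)\in\Omega^2$ by
\[
\gamma(a,b)(\partial,\partial')
=(a^{-1}\partial a,\ \partial'b\,b^{-1})-(a^{-1}\partial'a,\ \partial b\,b^{-1}).
\]
The Leibniz rule and the invariance of the form give the cocycle identity
\[
\gamma(a,b)+\gamma(ab,g)=\gamma(a,bg)+\gamma(b,g).
\]

\begin{lemma}\label{lem:sigma}
There is a function $\sigma:G(\F)\to\overline\Omega$ such that
\[
\gamma(a,b)=\sigma(ab)-\sigma(a)-\sigma(b)\quad\text{in }\overline\Omega .
\]
It vanishes on $G(\C)$ and on $B^\pm(\F)$, and $\sigma\circ\theta=\sigma$.
\end{lemma}

\begin{proof}
Give $G(\F)\times\overline\Omega$ the group law
\[
(a,\xi)(b,\eta)=(ab,\ \xi+\eta+\gamma(a,b)).
\]
We look for a homomorphic section $a\mapsto(a,\sigma(a))$ with $\sigma=0$ on all root
subgroups. Since $\gamma$ is the sum of the cocycles of the simple factors, we may assume
for this purpose that $G$ is almost simple. By Steinberg's theorem
\cite[\S6, Theorem~8]{St}, the group $G(\F)$ is generated by the root elements
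$x_\alpha(s)$, subject to the following relations:
\begin{itemize}
\item[(A)] $x_\alpha(s)x_\alpha(s')=x_\alpha(s+s')$;
\item[(B)] the Chevalley commutator relations for linearly independent roots, if the
rank is at least two;
\item[(B$'$)] $w_\alpha(s)x_\alpha(s')=x_{-\alpha}(-s^{-2}s')w_\alpha(s)$, if the rank is one;
\item[(C)] $h_\alpha(s)h_\alpha(s')=h_\alpha(ss')$.
\end{itemize}
Here $w_\alpha(s)=x_\alpha(s)x_{-\alpha}(-s^{-1})x_\alpha(s)$ and
$h_\alpha(s)=w_\alpha(s)w_\alpha(-1)$. We check these relations for the lifts
$(x_\alpha(s),0)$.

Each relation (A) or (B) takes place in the unipotent radical of a Borel subgroup
containing $T$. The Lie algebra of this radical is isotropic, so $\gamma$ vanishes on it and
the relation lifts. Next, the words $w_\alpha(s)$ and $h_\alpha(s)$ lift to
$(w_\alpha(s),0)$ and $(h_\alpha(s),0)$, because all their factors lie in $G(\C(s))$ and
$ds\wedge ds=0$. Both logarithmic derivatives of $w_\alpha(s)$ take values in $\Lie T$, which
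is orthogonal to the root spaces. Hence (B$'$) lifts. Finally,
\[
\gamma(h_\alpha(s),h_\alpha(s'))
=(\alpha^\vee,\alpha^\vee)\,\frac{ds}{s}\wedge\frac{ds'}{s'}\in\Omega^2_{\log},
\]
so (C) lifts. This constructs $\sigma$.

For $a,b\in B^+(\F)$, the form $\gamma(a,b)$ depends only on the components of $a$ and $b$ in
$T$, and so it lies in $\Omega^2_{\log}$. Thus $\sigma$ is a homomorphism on $B^+(\F)$. It
vanishes on the generators $x_\alpha(s)$ and $h_\alpha(s)$, hence on the whole group. The same
holds for $B^-$. The restriction of $\sigma$ to $G(\C)$ is a homomorphism. So is
$\sigma\circ\theta-\sigma$ on $G(\F)$, since $\gamma$ is $\theta$-invariant. Both are zero because
these groups are perfect.
\end{proof}

\subsection{}
We can now verify ($\star$) for the leaves of $\X$.

\begin{proposition}\label{prop:log}
Let $x\in\X$, and let $C$ be the twisted class of $\varphi(x)$. The connected component $L$ of
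$\varphi^{-1}(C)$ containing $x$ is a logarithmic leaf of dimension $d(x)$.
\end{proposition}

\begin{proof}
The Lie algebra of $K^\perp$ is $\kk^\perp=\g^*\cap\dd_\theta$. It consists of the pairs
$(a,\theta a)$, where $a$ lies in the sum of $(\Lie T)^{-\theta}$ and the root spaces of the
$\beta_k$ with $k>N_\bullet$. Hence $\dim\kk^\perp=\dim\g-\dim\kk$. As
$\dd_\theta\cap\dd_\Delta\cong\kk$, we get
\begin{equation}\label{eq:split}
\dd_\theta=\kk^\perp\oplus(\dd_\theta\cap\dd_\Delta).
\end{equation}

Choose $b_0\in G^*$ above $x$. The preimage of $C$ under the map $D\to G$,
$(g_1,g_2)\mapsto\theta(g_1)^{-1}g_2$, is the double coset $D_\theta b_0D_\Delta$. It has dimension
$\dim C+\dim\g$. We trivialize tangent spaces by right translation. At a point $b\in G^*$ of the
double coset, its tangent space is $\dd_\theta+\Ad_b\dd_\Delta$. Since
$\dd=\g^*\oplus\Ad_b\dd_\Delta$, the double coset meets $G^*$ transversally. It follows that
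$\varphi^{-1}(C)$ is smooth of pure dimension $\dim C-\dim\kk^\perp=d(x)$, with tangent space
\begin{equation}\label{eq:tangent}
\bigl(\g^*\cap(\dd_\theta+\Ad_b\dd_\Delta)\bigr)/\kk^\perp
\end{equation}
at $K^\perp b$. In particular $L$ is irreducible.

Identify $T_b^*G^*$ with $\Ad_b\dd_\Delta$ by means of $\langle\,,\rangle$. Let
$\pr:\dd\to\g^*$ be the projection along $\dd_\Delta$. Up to a nonzero normalizing constant,
which we may ignore, the standard Poisson structure of $G^*$ is the map
\[
\pr:\ T_b^*G^*=\Ad_b\dd_\Delta\longrightarrow\g^*=T_bG^*
\]
(this is the usual formula for the dressing vector fields; see \cite{AM,LY}). The cotangent
space of $\X$ at $K^\perp b$ is the annihilator of $\kk^\perp$, namely
$\Ad_b\dd_\Delta\cap(\g^*+\dd_\theta)$. By \eqref{eq:split} we have $\pr(\dd_\theta)=\kk^\perp$. So
the Poisson structure $\Pi^\sharp$ of $\X$ is given by
\begin{equation}\label{eq:sharp}
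\Pi^\sharp(\eta)=u+\kk^\perp\qquad
\text{whenever }u\in\g^*\text{ and }\eta-u\in\dd_\theta .
\end{equation}
Its image is exactly \eqref{eq:tangent}. Hence $L$ is a leaf.

Let $\F$ be an algebraic closure of $\C(L)$. Lift the generic point of $L$ to $b\in G^*(\F)$, and
write
\[
b=g\,b_0\,h,\qquad g\in D_\theta(\F),\quad h\in D_\Delta(\F).
\]
For a derivation $\partial$ of $\F$, put $u=\partial b\,b^{-1}$ and
$\eta=\Ad_b(h^{-1}\partial h)$. Then $u=\partial g\,g^{-1}+\eta$. By \eqref{eq:sharp}, the tangent
vector of $L$ defined by $\partial$ is $\Pi^\sharp(\eta)$. Define $\eta'$ in the same way from a
second derivation $\partial'$. As $\Ad_b\dd_\Delta$ is isotropic, $\omega_L(\partial,\partial')$ is a
fixed nonzero constant times
\[
\langle u,\eta'\rangle
=\langle\partial g\,g^{-1},\eta'\rangle
=\langle g^{-1}\partial g,\ \partial'(b_0h)\,(b_0h)^{-1}\rangle .
\]
This expression is therefore skew in $\partial,\partial'$. So $\omega_L$ is a constant multiple of
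$\gamma_D(g,b_0h)$, where $\gamma_D$ is the cocycle defined like $\gamma$ for the group $D$ and the
form $\langle\,,\rangle$.

Modulo $\Omega^2_{\log}$, the cocycle $\gamma_D$ is the coboundary of
$\sigma_D(a_1,a_2)=\sigma(a_1)-\sigma(a_2)$. By Lemma~\ref{lem:sigma}, the function $\sigma_D$
vanishes on each of $D(\C)$, $D_\Delta(\F)$, $D_\theta(\F)$ and $G^*(\F)$. Since $b_0$ is constant,
$\gamma_D(b_0,h)=0$, and so $\sigma_D(b_0h)=0$. We conclude that
\[
\gamma_D(g,b_0h)=\sigma_D(b)-\sigma_D(g)-\sigma_D(b_0h)=0
\quad\text{in }\overline\Omega .\qedhere
\]
\end{proof}

\subsection{}
It remains to bound the numbers $\delta(y)$ for the degeneration of Proposition~\ref{prop:toric}.
Fix a prime $p$ dividing $\ell$, and put $\OO=\Z_{(p)}$. The number $2$ and the squared lengths of
the roots are units of $\OO$. Hence $P_\OO=P\otimes\OO$ and $Q_\OO=Q\otimes\OO$ are dual to each
other under $(\,,)$. Each is the direct sum of its $(\pm1)$-eigenspaces for $\theta$, which we mark
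by superscripts $\pm$. Put
\[
P'=P_\OO^+\oplus Q_\OO^-=P_\OO^++Q_\OO .
\]

\begin{lemma}\label{lem:weyl}
For each $y\in X_0$ there is $w\in W$ such that the $p$-part of $\delta(y)^2$ is the order of the
torsion submodule of $Q_\OO/(w\theta-1)P'$.
\end{lemma}

\begin{proof}
The lattice $\Lambda_y$ is spanned by $P^\theta$, some of the $f_k$, and some of the $e_k$ with
$k\le N_\bullet$. For the latter indices $\beta_k\in P^\theta$, so we may replace $e_k$ with
$e_k-\beta_k$. Attach the root $-\beta_k$ to $f_k$, and the root $\beta_k$ to $e_k-\beta_k$. List first
the $f_k$ and then the $e_k-\beta_k$, each in increasing or decreasing order of $k$ according to the
sign in \eqref{eq:H}. We obtain vectors $u_1,\dots,u_n$ and roots $\rho_1,\dots,\rho_n$ such that
$\Lambda_y=P^\theta\oplus\bigoplus_i\Z u_i$ and, by \eqref{eq:H},
\[
H(u_i,u_j)=(\rho_i,\rho_j)\quad(i<j),\qquad
H(\mu,u_i)=(\mu,\rho_i)\quad(\mu\in P^\theta).
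\]
Put $w=s_{\rho_n}\cdots s_{\rho_1}$.

For $\lambda\in P_\OO$, consider the triangular system
\begin{equation}\label{eq:system}
\Bigl(\lambda+2\sum_{j<i}a_j\rho_j,\ \rho_i\Bigr)+a_i(\rho_i,\rho_i)=0
\qquad(1\le i\le n).
\end{equation}
It has a unique solution $a_i=a_i(\lambda)\in\OO$, linear in $\lambda$. By induction on $i$, we have
$\lambda+2\sum_{j\le i}a_j\rho_j=s_{\rho_i}\cdots s_{\rho_1}\lambda$. Hence
\begin{equation}\label{eq:w}
2\sum_ja_j(\lambda)\rho_j=(w-1)\lambda
\end{equation}
as maps $P_\OO\to Q_\OO$. Both the unique solvability and \eqref{eq:w} persist modulo $p^s$, for any
$s\ge1$.

We compute the radical of $H$ on $\Lambda_y/p^s\Lambda_y$. Take an element $\mu+\sum a_ju_j$, and put
$\nu=\sum a_j\rho_j\in Q/p^sQ$. The element is orthogonal to $P^\theta$ if and only if
$\nu\in Q_\OO^-/p^sQ_\OO^-$. It is orthogonal to $u_i$ if and only if
\[
(\mu,\rho_i)+\sum_{j<i}a_j(\rho_j,\rho_i)-\sum_{j>i}a_j(\rho_j,\rho_i)=0 .
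\]
This is \eqref{eq:system} for the image $\lambda$ of $\mu-\nu$ in $P/p^sP$. By \eqref{eq:w}, sending the
element to $(\mu,\nu)$ identifies the radical with the set of pairs in $P'/p^sP'$ which satisfy
$2\nu=(w-1)(\mu-\nu)$ in $Q/p^sQ$. For $\mu\in P_\OO^+$ and $\nu\in Q_\OO^-$ we have
\[
(w-1)(\mu-\nu)-2\nu=(w\theta-1)(\mu+\nu).
\]
So the radical is isomorphic to the kernel of $w\theta-1:P'\to Q_\OO$ modulo $p^s$.

Consider any map between free $\OO$-modules of finite rank, with kernel of rank $k$. For large $s$,
its kernel modulo $p^s$ has order $p^{sk}$ times the order of the torsion of its cokernel. Applying
this to $H$ and to $w\theta-1$ proves the lemma.
\end{proof}

\begin{proposition}\label{prop:delta}
For every $y\in X_0$ and every prime $p$ dividing $\ell$, the $p$-part of $\delta(y)$ divides $c$.
\end{proposition}

\begin{proof}
The lattice $\Lambda_y$ is the $H$-orthogonal sum of lattices of the same kind, one for each
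irreducible factor. So we may assume that the pair is irreducible. Let $M=Q_\OO/(w\theta-1)P'$ be as
in Lemma~\ref{lem:weyl}. We claim that $M$ has one of the following two forms, for the root system of
a single component:
\begin{itemize}
\item[(a)] $Q_\OO/(1-\phi)P_\OO$, with $\phi\in W$;
\item[(b)] $Q_\OO/(1-\phi)Q_\OO$, with $\phi\in W\theta$ and $\theta\notin W$.
\end{itemize}

Suppose that the diagram is connected. If $\theta\in W$, then
$P_\OO^-=(1-\theta)P_\OO\subseteq Q_\OO$. So $P'=P_\OO$, and we are in case (a). If $\theta\notin W$, then
either the type is $D_n$ and $P_\OO=Q_\OO$, or the type is $A_n$ or $E_6$ and $-\theta\in W$. In both
cases $P_\OO^+\subseteq Q_\OO$. So $P'=Q_\OO$, and we are in case (b).

Suppose that $\tau$ exchanges two components. Then $I_\bullet$ is empty. Identify the components by
$\tau$, and let $P_1$ and $Q_1$ be the weight and root lattices of one of them over $\OO$. We have
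$\theta(a,b)=(-b,-a)$ and $P'=\{(a,b)\in P_1\oplus P_1\mid a+b\in Q_1\}$. Write $w=(w_1,w_2)$, and use
$a'=a+w_1b\in Q_1$ and $b\in P_1$ as coordinates on $P'$. Then
\[
(1-w\theta)(a,b)=\bigl(a',\ w_2a'+(1-w_2w_1)b\bigr).
\]
Thus $M\cong Q_1/(1-w_2w_1)P_1$, which is of the form (a). This proves the claim.

In the classical types we show that $M$ is torsion free. If $\phi$ is a signed permutation of $\OO^n$,
then each of its cycles contributes $\OO$ or $\OO/2\OO=0$ to $\OO^n/(1-\phi)\OO^n$, so this module is
torsion free. That settles types $B_n$, $C_n$ and $D_n$, where $P_\OO=Q_\OO=\OO^n$ and $\phi$ is a signed
permutation. (In type $D_4$ we choose the coordinates to suit the involution $\theta$.) In type
$A_{n-1}$, regard $Q_\OO$ as the submodule of $\OO^n$ with coordinate sum zero. In case (a) we have
$(1-\phi)P_\OO=(1-\phi)\OO^n$, so $M$ embeds in $\OO^n/(1-\phi)\OO^n$. In case (b), $-\phi$ is a
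permutation, and $1-\phi$ acts on $\OO^n/Q_\OO$ as the unit $2$. The snake lemma gives
$M\cong\OO^n/(1-\phi)\OO^n$.

Finally, let the component be exceptional, of rank $r$. Let $Q'$ be the saturation of $(1-\phi)Q_\OO$ in
$Q_\OO$. In both cases the torsion of $M$ is a quotient of $Q'/(1-\phi)Q'$. So its order divides
$\det(1-\phi|_{Q'})$. The characteristic polynomial of $\phi$ on $Q'$ is a product of cyclotomic
polynomials of orders greater than $1$. The value of such a polynomial at $1$ is divisible by $p$ only if
its order is a power of $p$. In that case the value is $p$ and the degree is at least $p-1$. If $p^k$ is
the $p$-part of $\delta(y)$, Lemma~\ref{lem:weyl} therefore gives
\[
2k(p-1)\le r .
\]
As $p$ is odd, $k=0$ in type $G_2$. In types $F_4$, $E_6$ and $E_7$ we get $p^k\in\{1,3\}$. In type $E_8$ we
get $p^k\in\{1,3,9,5\}$.
\end{proof}

\subsection{}
All the hypotheses of Theorem~\ref{thm:general} are now in place.

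\begin{theorem}\label{thm:main}
Let $(\g,\kk)$ be any symmetric pair with $\g$ semisimple. Let $\ell$ be odd and prime to the
$\epsilon_i$, and let $c$ be as in Section~\ref{subsec:table}. Let $x\in\X$, and let $V$ be a finite
dimensional $\Ui_{v,x}$-module. Then
\begin{itemize}
\item[(i)] $\ell^{d(x)/2}$ divides $c\,\dim V$;
\item[(ii)] if $\ell$ is good, then $\ell^{d(x)/2}$ divides $\dim V$.
\end{itemize}
In particular, the Song--Zhang conjecture holds for every good $\ell$. It holds without further
assumption on $\ell$ if $\g$ has no simple factor of type $F_4$, $E_6$, $E_7$ or $E_8$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:toric}, the pair $(\Ui_v,Z^\imath)$ has a toric degeneration. By
Proposition~\ref{prop:log}, the point $x$ lies on a logarithmic leaf $L$ of dimension $d(x)$ which
$\varphi$ maps into one twisted class. By Proposition~\ref{prop:known}(iii), every fiber over $L$ has a
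module of dimension $\dim V$. Theorem~\ref{thm:general} shows that $\ell^{d(x)/2}$ divides
$\delta(\Gamma,H)\dim V$. Applying Proposition~\ref{prop:delta} at each prime factor of $\ell$ gives (i).
Part (ii) follows, since a good $\ell$ is prime to $c$.
\end{proof}

\begin{corollary}
Let $\ell$ be good, let $x\in\X$, and let $C$ be the twisted class of $\varphi(x)$. Then $\Ui_{v,x}$ is the
algebra of square matrices of size $\ell^{d(x)/2}$ over an algebra of dimension $\ell^{\dim G-\dim C}$.
\end{corollary}

\begin{proof}
The projective cover of a simple module $V$ occurs $\dim V$ times in the regular module. By
Theorem~\ref{thm:main}, the regular module is thus a direct sum of $\ell^{d(x)/2}$ copies of one module.
Now take endomorphism algebras, and use $\dim\Ui_{v,x}=\ell^{\dim\kk}$.
\end{proof}

\begin{remark}
For the diagonal pair $(\g_1\oplus\g_1,\g_1)$, the number $d(x)$ is the dimension of an ordinary conjugacy
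class, and the statement is the one conjectured in \cite{DKP} and studied in \cite{Kr,Se}. The argument
above does not use that case. It also needs no classification of twisted classes and no reduction to
unipotent ones.
\end{remark}

\end{document}
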